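\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Destruction of the central torus in the quasi-periodic Hopf bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
Under small quasi-periodic forcing, an equilibrium near a Hopf bifurcation is known to persist as an invariant torus outside a string of resonance bubbles in parameter space. We answer in the negative, for smooth systems, the question whether it also persists inside the bubbles. For every Hopf equilibrium, whatever its nonlinear terms, and every rationally independent vector of at least two frequencies, we construct arbitrarily $C^\infty$-small perturbations with no response solution in a fixed neighbourhood. The perturbation can be chosen to leave no measurable invariant graph, or to leave no almost periodic solution. The proof uses successive resonances to cancel the Lyapunov and twist coefficients, followed by a fibred Anosov--Katok construction. Applications to averaging, to second-order oscillators and to forced maps are given.

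\section{Introduction and main results}
Stoker \cite{St} asked whether a quasi-periodically forced nonlinear oscillator has a \emph{response solution}, that is, a quasi-periodic solution with the frequencies of the forcing. Consider the system
\begin{equation}\label{sys}
\dot\theta=\omega,\qquad \dot x=X(x)+g(\theta,x),\qquad \theta\in\T^d=\R^d/2\pi\Z^d,\quad x\in\R^n,
\end{equation}
where $X(0)=0$ and $g$ is small. Response solutions $x(t)=u(\theta_0+\omega t)$ correspond to continuous invariant graphs $x=u(\theta)$. If the equilibrium is hyperbolic, such a graph exists for every $C^1$-small $g$. This fact underlies Bogolyubov's averaging theorem; see \cite{Hale}.

We call $0$ a \emph{Hopf point} of $X$ if $DX(0)$ has algebraically simple eigenvalues $\pm i\nu$, $\nu\ne0$, and no other eigenvalue on the imaginary axis. The standard unfolding is
\begin{equation}\label{hopf}
\dot z=z(\mu+i\nu+c|z|^2),\qquad z\in\C,\quad \re c\neq0 .
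\end{equation}
At a Hopf point the small divisors $\langle k,\omega\rangle-\nu$ appear. Moser \cite{Mo} and Jorba and Sim\'o \cite{JS} obtained response solutions near elliptic equilibria under non-resonance conditions. The bifurcation problem was studied by Chenciner and Iooss \cite{CI}, Sell \cite{Se}, Braaksma and Broer \cite{BB}, and Broer, Huitema, Takens and Braaksma \cite{BHTB}. For Diophantine $\omega$ and a small perturbation of \eqref{hopf}, the central torus persists on a Cantor subset of the bifurcation curve and in hyperbolic regions on both sides of it. What remains is a string of holes, known as resonance bubbles.

Individual resonances between $\nu$ and $\omega$ were analysed by Broer, Han{\ss}mann, Jorba, Villanueva and Wagener \cite{BHJVW} in the conservative case, and by Saleh and Wagener \cite{SW} at a Hopf bifurcation. Near $\nu=\langle k,\omega\rangle$, averaging gives an equation of the form
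$$\dot w=w(\mu+i\sigma+c|w|^2)+p .$$
Because of the cubic term, this equation has an equilibrium for all $\mu,\sigma,p$. The resonant drift which destroys the response solution of a linear oscillator is therefore absent, and one may expect the central torus to exist throughout the bubbles. To our knowledge this has been neither proved nor disproved. We show that it is false for smooth perturbations, and that no condition on the nonlinear terms restores it.

Throughout, smooth means $C^\infty$, and
\begin{equation}\label{NR}
d\ge2,\qquad \langle k,\omega\rangle\neq0\quad\text{for all }k\in\Z^d\setminus\{0\}.
\end{equation}
In particular, $\omega$ may be any Diophantine vector. A real number $\alpha$ is called \emph{independent} if $(\omega,\alpha)$ is rationally independent. A measurable map $u:\T^d\to\R^n$ is an \emph{invariant graph} if, for each $t$ and almost every $\theta$, the time-$t$ map sends $(\theta,u(\theta))$ to $(\theta+\omega t,u(\theta+\omega t))$.

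A \emph{fibred torus} of \eqref{sys} is an invariant set which is the image of a smooth embedding $(\theta,\psi)\mapsto(\theta,E(\theta,\psi))$ of $\T^{d+1}$. The flow on it has the form
\begin{equation}\label{circle}
\dot\theta=\omega,\qquad\dot\psi=a(\theta,\psi).
\end{equation}
The torus is of \emph{type} A if $E$ can be chosen so that $a$ is an independent constant. It is of \emph{type} B if \eqref{circle} is minimal and not equicontinuous. For $T\in\{\mathrm A,\mathrm B\}$ and a compact set $K\subset\R^n$, we say that \eqref{sys} is \emph{of type $T$ on $K$} if the supports of its ergodic invariant probability measures in $\T^d\times K$ form a finite family of fibred tori of type $T$.

The main result is as follows.

\begin{theorem}\label{main}
Let $X$ be a smooth vector field with a Hopf point at $0\in\R^n$. There is a compact neighbourhood $K$ of $0$, depending only on $X$, with the following property. For every $\omega$ satisfying \eqref{NR}, every integer $r\ge1$, every $\delta>0$ and each $T\in\{\mathrm A,\mathrm B\}$, there is a smooth $g:\T^d\times\R^n\to\R^n$ with $\|g\|_{C^r}<\delta$ such that \eqref{sys} is of type $T$ on $K$. Consequently:
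\begin{enumerate}
\item[{\rm(A)}] for $T=\mathrm A$, there is no continuous or measurable invariant graph in $\T^d\times K$, and every non-empty compact invariant subset of $\T^d\times K$ contains a $(d+1)$-torus;
\item[{\rm(B)}] for $T=\mathrm B$ and every $\theta_0$, the equation $\dot x=X(x)+g(\theta_0+\omega t,x)$ has no almost periodic solution in $K$.
\end{enumerate}
\end{theorem}

The two consequences follow directly from the definitions. Every non-empty compact invariant set carries an ergodic measure. An invariant graph carries the lift of Haar measure, which is ergodic, whereas the only invariant probability measure on a torus of type A gives every graph measure zero. The closure of an almost periodic orbit is an equicontinuous minimal set. It is thus the support of an ergodic measure, and it is not of type B.

We deduce Theorem \ref{main} from a result on polynomial normal forms. Write $D_\rho=\{z\in\C:|z|\le\rho\}$. For $m\ge1$, let $\mathcal N_m$ be the set of vector fields
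\begin{equation}\label{NF}
Z(z)=z\bigl(i\nu+P(|z|^2)\bigr),\qquad P(s)=cs^m+O(s^{m+1}),\quad \re c\ne0,
\end{equation}
where $\nu\in\R$ and $P$ is a complex polynomial.

\begin{theorem}\label{core}
Let $Z\in\mathcal N_m$, and suppose that $\re P(s)\neq0$ for $0<s\le\rho^2$. Then the conclusion of Theorem \ref{main} holds for $X=Z$ and $K=D_\rho$.
\end{theorem}

For planar fields with $\det DX(0)\ne0$, Theorem \ref{main} gives a complete criterion: the equilibrium persists as a response solution under all $C^\infty$-small quasi-periodic perturbations if and only if it is hyperbolic. The condition $d\ge2$ is necessary. For periodic forcing of \eqref{hopf} with $\mu=0$ and $\re c<0$, Brouwer's theorem gives a periodic response.

Dissipative almost periodic equations without almost periodic solutions go back to Fink and Frederickson \cite{FF}. Here the unperturbed field and the frequencies are both prescribed, and the forcing is small with any given number of derivatives. Ma\~n\'e \cite{Ma} proved that persistent invariant manifolds are normally hyperbolic. His notion of persistence includes local uniqueness and uses $C^1$-small perturbations, which can simply cut off the cubic term in \eqref{hopf}. For $r\ge3$ such a cut-off is not $C^r$-small. Invariant circles of diffeomorphisms can also break up when their internal rotation number becomes resonant; see \cite{TW,BSV}. That mechanism is excluded in \eqref{sys}, where $\omega$ is fixed.

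Two known methods enter the proof. The first is approximation by conjugation, due to Anosov and Katok \cite{AK}, in the Baire form of Fathi and Herman \cite{FH}. Fayad and Katok \cite{FK} used it to control all invariant measures, and a fibred version for linear cocycles is developed by Karaliolios, Xu and Zhou \cite{KXZ}. The second is the strategy of raising the order of a degeneracy until a cut-off becomes small, used for tangencies and periodic points in \cite{GTS,GT,AST}. The main new ingredient is Lemma \ref{cancel}, which raises the order of a weak focus without creating any other equilibrium.

Our construction uses cut-off functions. It does not decide whether the central torus persists under all perturbations that are small in an analytic norm.

Section \ref{app} contains applications. Theorem \ref{core} is proved in Section \ref{pfcore} and Theorem \ref{main} in Section \ref{pfmain}. Section \ref{ext} treats several pairs of imaginary eigenvalues and forced maps. The standard results we use are stated in the appendix.

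\section{Applications}\label{app}
\subsection{Resonance bubbles}
The torus can be destroyed in all gaps of a Cantor set at once.

\begin{theorem}\label{bubbles}
Let $\re c\ne0$ and let $\mathcal C\subset\R$ be closed. For every $r\geq1$ and $\delta>0$ there is a smooth $g(\theta,z,\nu)$, with $\|g\|_{C^r}<\delta$ and $g=0$ for $\nu\in\mathcal C$, such that each component of $\R\setminus\mathcal C$ contains a value $\nu$ for which
$$\dot\theta=\omega,\qquad\dot z=z(\mu+i\nu+c|z|^2)+g(\theta,z,\nu)$$
has no measurable invariant graph in $\T^d\times D_1$ at $\mu=0$.
\end{theorem}

\begin{proof}
Let $I_1,I_2,\dots$ be the components. Choose $\nu_j\in I_j$ and $\chi_j\in C_c^\infty(I_j)$ with $\chi_j(\nu_j)=1$. By Theorem \ref{core} there is $g_j$ such that $z(i\nu_j+c|z|^2)+g_j$ is of type A on $D_1$ and $\|\chi_jg_j\|_{C^{r+j}}<2^{-j-1}\delta$. Take $g=\sum_j\chi_j(\nu)g_j(\theta,z)$.
\end{proof}

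\subsection{The averaging method}
In Bogolyubov's theorem, hyperbolicity cannot be replaced by any condition on the nonlinear terms at a Hopf point, even if the system is autonomous to all orders in the small parameter.

\begin{theorem}
Let $X$ and $K$ be as in Theorem \ref{main}, and let $\varepsilon_j$ decrease strictly to $0$. There is a smooth $g(\theta,x,\varepsilon)$, vanishing to infinite order at $\varepsilon=0$, such that
$$\dot x=\varepsilon\bigl(X(x)+g(\omega t,x,\varepsilon)\bigr)$$
has no almost periodic solution in $K$ for any $\varepsilon=\varepsilon_j$.
\end{theorem}

\begin{proof}
In the time $\varepsilon_jt$ the frequency vector is $\omega/\varepsilon_j$. Since $K$ does not depend on the frequencies, Theorem \ref{main}(B) gives a suitable $g_j$ for each $j$. Choose $\chi_j\in C_c^\infty(0,\infty)$ with disjoint supports and $\chi_j(\varepsilon_j)=1$. Require $\|\chi_jg_j\|_{C^j}<2^{-j}$, and put $g=\sum_j\chi_j(\varepsilon)g_j$.
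\end{proof}

\subsection{Second-order oscillators}
The next result concerns the class of equations in Stoker's problem. It covers the Duffing term $h=x^3$ and the van der Pol term $h=x^2\dot x$.

\begin{theorem}
Let $\nu>0$, and let $h$ be smooth with $h(0,0)=0$ and $Dh(0,0)=0$. There is a neighbourhood $K'$ of $0\in\R^2$ such that, for all $r\geq1$ and $\delta>0$, some smooth $g$ with $\|g\|_{C^r}<\delta$ leaves the equation
$$\ddot x+\nu^2x+h(x,\dot x)=g(\omega t,x,\dot x)$$
without any almost periodic solution $(x,\dot x)$ in $K'$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main}(B), with $r+1$ in place of $r$, to $X(x,y)=(y,-\nu^2x-h(x,y))$. Let $(g_1,g_2)$ be the perturbation, and let $K'$ be a closed disc about $0$ in the interior of $K$. The change of variable $v=y+g_1(\theta,x,y)$ gives $\dot x=v$. As $(g_1,g_2)\to0$ in $C^{r+1}$, the transformed field tends to $X$ in $C^r$ near $K'$, and the preimage of $\T^d\times K'$ eventually lies in $\T^d\times K$. The change of variable preserves almost periodicity. A fixed cut-off outside $K'$ completes the proof.
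\end{proof}

\section{Proof of Theorem \ref{core}}\label{pfcore}
Fix $\omega$, $r$ and $T$. By \eqref{NR}, the group $\Gamma=\{\langle k,\omega\rangle:k\in\Z^d\}$ is dense in $\R$.

The idea is to move $\nu$ into $\Gamma$ and pass to a rotating frame, where the linear part vanishes. There, arbitrarily small terms of degree at most $2m$ can cancel the coefficient $c$ in the normal form. This produces a Hopf point of higher order. After finitely many repetitions the order is so high that the nonlinear terms can be cut off near $0$. We then remove the central torus from the resulting rigid rotation. At each step we must also ensure that no response solution appears away from $0$.

A smooth autonomous field $X$, defined near a compact set $K$, is called \emph{removable on $K$} if there are smooth $g_j:\T^d\times\R^n\to\R^n$ with $\|g_j\|_{C^r}\to0$ such that each $X+g_j$ is of type $T$ on $K$. Being of type $T$ on $K$ depends only on the restriction to $\T^d\times K$. The following properties therefore follow from the definition, using a fixed cut-off outside $K$.
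\begin{enumerate}
\item[(R1)] If $X_j\to X$ in $C^r$ on a neighbourhood of $K$ and each $X_j$ is removable on $K$, then so is $X$.
\item[(R2)] If $X$ is removable on $K$ and $\Psi$ is a smooth diffeomorphism defined near $K$, then $\Psi_*X$ is removable on $\Psi(K)$.
\item[(R3)] If $wP(|w|^2)$ is removable on $D_\rho$, then so is $z(i\langle k,\omega\rangle+P(|z|^2))$ for each $k\in\Z^d$.
\end{enumerate}
For (R3), put $z=e^{i\langle k,\theta\rangle}w$. This map preserves $\T^d\times D_\rho$ and the types of fibred tori, and changes $C^r$ norms by at most a factor depending on $k$.

\subsection{Perturbations of a rigid rotation}
\begin{lemma}\label{AKlem}
Let $\nu\in\R$. There are smooth maps $G:\T^d\times\C\to\C$, arbitrarily $C^\infty$-close to $i\nu z$ on compact sets, such that the system $\dot\theta=\omega$, $\dot z=G(\theta,z)$ has the following properties.
\begin{enumerate}
\item[{\rm(1)}] For $|z|\ge1$, $G(\theta,z)=ia(\theta,\arg z)z$ with $a$ real.
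\item[{\rm(2)}] $\T^d\times\partial D_1$ is a fibred torus of type $T$.
\item[{\rm(3)}] Every invariant probability measure in $\T^d\times D_1$ is carried by $\T^d\times\partial D_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the group of smooth diffeomorphisms $\Phi(\theta,z)=(\theta,\Phi_\theta(z))$ of $\T^d\times\C$ such that
$$\Phi_\theta(se^{i\psi})=se^{i\varphi_\theta(\psi)}\qquad\text{for }s\ge1 .$$
Here $\varphi_\theta$ is the identity if $T=\mathrm A$, and an orientation-preserving circle diffeomorphism if $T=\mathrm B$. Let $R_\alpha$ be the vector field $(\omega,i\alpha z)$. Let $\mathcal A$ be the closure of
$$\{\Phi_*R_\alpha:\Phi\in\mathcal G,\ \alpha\in\R\}$$
for $C^\infty$ convergence on compact sets. This is a Baire space containing $R_\nu$. All its elements satisfy (1), with $a$ constant if $T=\mathrm A$. We show that (2) and (3) hold on a residual subset.

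For $k\in\Z^d$ and a $\theta$-independent $\phi\in\mathcal G$, define $H\in\mathcal G$ by
$$H(\theta,z)=\bigl(\theta,\ e^{i\langle k,\theta\rangle}\phi(e^{-i\langle k,\theta\rangle}z)\bigr).$$
It preserves $R_{\langle k,\omega\rangle}$, so $(\Phi H)_*R_\alpha\to\Phi_*R_{\langle k,\omega\rangle}$ as $\alpha\to\langle k,\omega\rangle$. Both $\Gamma$ and the set of independent numbers are dense in $\R$. Hence a set $\mathcal O\subset\mathcal A$ is dense provided that
\begin{equation}\label{crit}
\begin{array}{c}\text{for all $\Phi$ and $k$ there is $\phi$ such that}\\ (\Phi H)_*R_\alpha\in\mathcal O\ \text{ for every independent }\alpha.\end{array}
\end{equation}

\emph{Property (3).} For $j\ge2$, let $\mathcal O_j$ consist of the fields for which every invariant probability measure in $\T^d\times D_1$ gives mass less than $1/j$ to $C_j=\T^d\times D_{1-1/j}$. Its complement is closed, because $C_j$ is closed and weak limits of invariant measures are invariant for the limit field.

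To verify \eqref{crit}, choose $s<1$ with $\Phi^{-1}(C_j)\subset\T^d\times D_s$. Let $\Delta$ be a small disc centred at $1/2$, seen from the origin under an angle less than $2\pi/j$. Choose a diffeomorphism $\phi$, equal to the identity outside a compact subset of the open unit disc, with $\phi^{-1}(D_s)\subset\Delta$. Then
$$(\Phi H)^{-1}(C_j)\subset\{(\theta,z):w\in\Delta\},\qquad w=e^{-i\langle k,\theta\rangle}z .$$
Under $R_\alpha$, the variable $w$ rotates with the non-zero speed $\alpha-\langle k,\omega\rangle$. Its distribution under any invariant probability measure is therefore rotation invariant, and gives $\Delta$ mass less than $1/j$. Thus $\mathcal O_j$ is open and dense, and (3) holds on $\bigcap_j\mathcal O_j$.

\emph{Property (2) for $T=\mathrm A$.} Only countably many numbers $\beta$ are not independent. For each of them the set $\{a\neq\beta\}$ is open and satisfies \eqref{crit} with $\phi=\mathrm{id}$.

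\emph{Property (2) for $T=\mathrm B$.} Let $U$ range over a countable basis of non-empty open subsets of $\T^d\times\partial D_1$. The set of fields for which every orbit on this torus meets $U$ is open, by compactness. It satisfies \eqref{crit} with $\phi=\mathrm{id}$. So the boundary flow is minimal on a residual set.

Let $\mathcal S_j$ be the open set of fields for which some two points of the boundary torus, at distance less than $1/j$, are at distance greater than $1$ at another time. Given $\Phi$, choose an orientation-preserving circle diffeomorphism $\kappa$ such that $\varphi_0\circ\kappa$ maps the angles $0,\frac\pi2,\pi,\frac{3\pi}2$ to $0,\frac1{2j},\frac\pi2,\frac{3\pi}2$. Put
$$\phi(se^{i\psi})=s\exp\bigl(i(1-b(s))\psi+ib(s)\tilde\kappa(\psi)\bigr),$$
where $\tilde\kappa$ is a lift of $\kappa$, and $b$ is smooth with $0\le b\le1$, $b=0$ near $0$ and $b=1$ for $s\ge1$. For independent $\alpha$, the translations $t(\omega,\alpha)$ of $\T^{d+1}$ accumulate on $(0,\pi)$. They carry the pair $(0,0),(0,\frac\pi2)$ arbitrarily close to the pair $(0,\pi),(0,\frac{3\pi}2)$. Under $\Phi H$, the first pair goes to points at distance less than $1/j$, and the second to antipodal points. This proves \eqref{crit} for $\mathcal S_j$. On $\bigcap_j\mathcal S_j$ the boundary flow is not equicontinuous.
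\end{proof}

In particular, every real constant is a $C^\infty$ limit of functions $a$ for which \eqref{circle} is of type $T$.

\subsection{Cancellation of the leading coefficient}
\begin{lemma}\label{cancel}
Let $P(s)=cs^m+O(s^{m+1})$ be a polynomial with $\re c\ne0$, $\im c\ne0$, and $P\ne0$ on $(0,\rho^2]$. There are a real number $\sigma\neq0$ and polynomial vector fields $Y_\eta$, converging to $wP(|w|^2)$ in $C^\infty$ on compact sets as $\eta\to0$, such that for small $\eta>0$:
\begin{enumerate}
\item[{\rm(1)}] $0$ is the only zero of $Y_\eta$ in $D_\rho$;
\item[{\rm(2)}] in a suitable smooth coordinate $\zeta$ near $0$, $Y_\eta$ has the form
$\dot\zeta=i\sigma\eta^{2m}\zeta+O(|\zeta|^{2m+2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in\C$, put $p=\re(c\xi)$ and $q=\im\xi$. Write $c=|c|e^{i\gamma}$. The mean of $qp^{2m-1}$ on the unit circle is
$$\frac{|c|^{2m-1}}{2\pi}\int_0^{2\pi}\sin\psi\,\cos^{2m-1}(\psi+\gamma)\,d\psi=-4^{-m}\binom{2m}{m}|c|^{2m-2}\im c\ne0 .$$
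Hence there is a real $\sigma\ne0$ such that the real homogeneous polynomial
$$\Theta(\xi)=|\xi|^{2m}+\sigma qp^{2m-1}$$
has mean zero on the unit circle. Define the real polynomials
$$Q(\xi)=-\sigma q\,(1+p+\dots+p^{2m-2}),\qquad S(\xi)=|\xi|^{2m}+Q(\xi),$$
and set
\begin{equation}\label{Y}
Y_\eta(w)=w\Bigl(P(|w|^2)+\eta^{2m}\bigl(i\sigma+c\,Q(w/\eta)\bigr)\Bigr).
\end{equation}
Since $\deg Q\le2m-1$, the added terms have coefficients $O(\eta)$.

To prove (1), write $w=\eta\xi$. There is $c_0>0$ such that $|P(|w|^2)|\ge c_0|w|^{2m}$ on $D_\rho$. Choose $M$ such that $|i\sigma+cQ(\xi)|<c_0|\xi|^{2m}$ for $|\xi|\ge M$. Then the factor multiplying $w$ in \eqref{Y} does not vanish for $M\eta\le|w|\le\rho$. For $|\xi|\le M$, this factor equals
$$\eta^{2m}\bigl(i\sigma+cS(\xi)+O(\eta^2)\bigr).$$
As $S$ is real, $|i\sigma+cS|\ge|\sigma\re c|/|c|>0$. This gives (1) for small $\eta$.

To prove (2), fix $\eta$, and let a prime denote differentiation with respect to $\eta^{2m}t$. Then
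$$\xi'=\xi\bigl(i\sigma+cS(\xi)+O(|\xi|^{2m+2})\bigr).$$
For $h_1=\re\xi$ we obtain $h_1'=-\sigma q+Sp+O(|\xi|^{2m+3})$. The identity $Q\cdot(1-p)=-\sigma q(1-p^{2m-1})$ gives
$$S-h_1'=S\cdot(1-p)+\sigma q+O(|\xi|^{2m+3})=\Theta+O(|\xi|^{2m+1}).$$
The polynomial $\Theta$ contains only monomials $\xi^j\bar\xi^{\,l}$ with $j\neq l$. So there is a real homogeneous polynomial $h_2$ of degree $2m$ with $\sigma\partial_\psi h_2=\Theta$, where $\psi=\arg\xi$. Since $S(0)=0$, we have $h_2'=\Theta+O(|\xi|^{2m+1})$. The function
$$\zeta=\xi\exp\bigl(-c(h_1+h_2)\bigr)$$
is a smooth coordinate near $0$, and
$$\zeta'=\zeta\bigl(i\sigma+c(S-h_1'-h_2')+O(|\xi|^{2m+2})\bigr)=i\sigma\zeta+O(|\zeta|^{2m+2}).$$
This proves (2).
\end{proof}

\subsection{Reduction to a small neighbourhood}
The two lemmas of this subsection are stated in $\R^n$, since they are used again in Section \ref{pfmain}.

\begin{lemma}\label{nf}
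Let $X$ have a Hopf point at $0$, and let $m\ge1$. If $m\ge2$, assume that $n=2$ and that $X=i\nu z+O(|z|^{2m})$ in some smooth local coordinate. Then there are smooth local coordinates $(z,y)\in\C\times\R^{n-2}$ and smooth fields $X_j\to X$ in $C^r$, with $X_j(0)=0$ and $DX_j(0)=DX(0)$, such that in some neighbourhood of $0$ the field $X_j$ has the form
\begin{equation}\label{local}
\dot z=Z_j(z)+O(|y|),\qquad \dot y=L_j(z,y)\,y .
\end{equation}
Here $Z_j\in\mathcal N_m$, and the matrix $L_j(0,0)$ has no eigenvalue on the imaginary axis.
\end{lemma}

\begin{proof}
Let $N=\max(r,2m+1)$. Straighten the Taylor polynomial of order $N$ of the centre manifold, and put the $z$-equation on $y=0$ into Poincar\'e normal form to order $N$. In the resulting coordinates,
$$X(z,0)=\bigl(z(i\nu+P(|z|^2)),\,0\bigr)+E(z),\qquad E(z)=O(|z|^{N+1}).$$
Here $P(s)=O(s^m)$, because no nonlinear term of degree less than $2m$ is present. Let $\chi$ be a cut-off function, equal to $1$ near $0$ and supported in the chart. Subtract $\chi(jz,jy)E(z)$, whose $C^r$ norm is $O(j^{r-N-1})$. If the coefficient of $s^m$ in $P$ has zero real part, add $j^{-1}\chi(z,y)\,(|z|^{2m}z,0)$. Near $0$, the new field equals $(Z_j(z),0)$ on $y=0$, which gives \eqref{local}.
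\end{proof}

Let $\Lambda(X,K)$ be the compact set of points whose complete $X$-orbit lies in $K$. Suppose that $K$ is a compact neighbourhood of $0$. We call $(X,K)$ a \emph{focus pair} if:
\begin{itemize}
\item $0$ is the only zero of $X$ in $K$;
\item $\Lambda(X,K)$ lies in an embedded $C^3$ surface $\Sigma$, diffeomorphic to an open subset of the plane, to which $X$ is tangent;
\item $0$ is asymptotically stable on $\Sigma$, for positive or for negative time.
\end{itemize}

\begin{lemma}\label{glue}
Suppose that $(X',K)$ is a focus pair for every smooth $X'$ which is sufficiently $C^1$-close to $X$ and coincides with $X$ near $0$. If $X$ is removable on some compact neighbourhood $V$ of $0$, then $X$ is removable on $K$.
\end{lemma}

\begin{proof}
\emph{Step 1. We may assume that all periodic orbits in $K$ are hyperbolic.}
The set $\{0\}$ is an attractor or a repeller of the flow on $\Lambda=\Lambda(X,K)$. Choose a closed ball $V_0\subset K$ about $0$ such that $V_0\cap\Lambda$ lies in its basin. Let $\chi_0$ be supported in the interior of $V_0$ and equal to $1$ on a smaller ball $V_1$. Take $\widetilde X_j\to X$ as in Lemma \ref{KS}, and put
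$$X_j=\chi_0X+(1-\chi_0)\widetilde X_j .$$

Suppose that, for infinitely many $j$, some periodic orbit of $X_j$ in $K$ meets $V_0$. Along a subsequence these orbits have a Hausdorff limit. By Lemmas \ref{conley} and \ref{limit}, the limit is $\{0\}$. The orbits then eventually lie in $V_1$, so they are periodic orbits of $X$ in the basin of $0$. This is impossible.

Thus, for large $j$, all periodic orbits of $X_j$ in $K$ lie outside $V_0$ and are hyperbolic. The fields $X_j$ form focus pairs with $K$, and they are removable on $V\cap V_1$. By (R1), we may replace $X$ by $X_j$ and $V$ by $V\cap V_1$.

\emph{Step 2. The internally chain transitive subsets of $\Lambda$ are $\{0\}$ and finitely many periodic orbits.}
By the Poincar\'e--Bendixson theorem on $\Sigma$, a minimal subset of $\Lambda$ is $\{0\}$ or a periodic orbit. A periodic orbit in $\Lambda$ is hyperbolic also within $\Sigma$. Hence every minimal set is an attractor or a repeller of the flow on $\Lambda$. An internally chain transitive set contains a minimal set, and so equals it by Lemma \ref{conley}.

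If there were infinitely many periodic orbits, a sequence of distinct ones would converge to an internally chain transitive set, by Lemma \ref{limit}. This is impossible, since attractors and repellers are isolated invariant sets. Denote the periodic orbits by $\gamma_1,\dots,\gamma_\ell$.

\emph{Step 3. Construction of the perturbation.}
Choose disjoint compact neighbourhoods $N_0\subset V$ of $0$ and $N_l$ of $\gamma_l$, so small that $\Lambda(X,N_l)=\gamma_l$ for $1\le l\le\ell$. On $\gamma_l$, take an angle $\psi_l$ such that $\dot\psi_l=\sigma_l$ is a positive constant. Shrinking $N_l$ if necessary, extend $\psi_l$ smoothly to a neighbourhood of $N_l$. By Lemma \ref{AKlem}, there are $a_{l,j}\to\sigma_l$ in $C^\infty$ for which \eqref{circle} is of type $T$. Let $g_j\to0$ in $C^r$ be such that $X+g_j$ is of type $T$ on $V$.

Let $\beta_l$ be cut-off functions supported in $N_l$, with $\beta_0=1$ on a neighbourhood $V_2$ of $0$, and $\beta_l=1$ on $\gamma_l$ for $l\ge1$. Define
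$$F_j(\theta,x)=X(x)+\beta_0(x)g_j(\theta,x)+\sum_{l=1}^{\ell}\beta_l(x)\Bigl(\frac{a_{l,j}(\theta,\psi_l(x))}{\sigma_l}-1\Bigr)X(x).$$
Then $F_j\to X$ in $C^r$. By Lemma \ref{limit} and Step 2, for large $j$ the support of every ergodic measure of $F_j$ in $\T^d\times K$ lies either in $\T^d\times V_2$ or in one of the sets $\T^d\times N_l$, $l\ge1$.

In the first case it is the support of an ergodic measure of $X+g_j$ in $\T^d\times V$. So it is one of finitely many tori of type $T$.

In the second case, $F_j$ equals $X$ times a scalar function close to $1$ on $N_l$. The $x$-component of a complete orbit in $\T^d\times N_l$ is therefore a reparametrised complete orbit of $X$, and lies on $\gamma_l$. On $\T^d\times\gamma_l$ the flow is $\dot\psi_l=a_{l,j}(\theta,\psi_l)$, which is of type $T$ and in particular minimal. So the support is this torus. Hence $F_j$ is of type $T$ on $K$.
\end{proof}

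\subsection{Proof of Theorem \ref{core}}
\begin{proof}
We show that $Z$ is removable on $D_\rho$, first when $2m\ge r$ and then by downward induction on $m$.

Suppose that $2m\ge r$. Choose a smooth function $b$ with $b=0$ on $[0,1]$, $b>0$ on $(1,\infty)$, and $b=1$ on $[2,\infty)$. For $0<\eta<\rho$ and $G$ as in Lemma \ref{AKlem}, put
$$F(\theta,z)=\eta\,G(\theta,z/\eta)+b(|z|/\eta)\,zP(|z|^2).$$
The $C^r$ norm of $(1-b(|z|/\eta))zP(|z|^2)$ is $O(\eta^{2m+1-r})$. Choosing first $\eta$ and then $G$, we can make $F$ arbitrarily $C^r$-close to $Z$ on $\T^d\times D_{2\rho}$. For $\eta<|z|\le\rho$, Lemma \ref{AKlem}(1) gives
$$\frac{d}{dt}\log|z|=b(|z|/\eta)\re P(|z|^2),$$
which is non-zero and of constant sign. By Poincar\'e recurrence, every invariant probability measure in $\T^d\times D_\rho$ is carried by $\T^d\times D_\eta$. By Lemma \ref{AKlem}(2) and (3), its support is the torus $\T^d\times\partial D_\eta$, which is of type $T$. Thus $Z$ is removable on $D_\rho$.

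Now assume the assertion for all fields in $\mathcal N_{m+1}$, and let $Z\in\mathcal N_m$. Changing $\nu$ and $\im c$ does not change $\re P$. By (R1), we may therefore assume that $\nu\in\Gamma$ and $\im c\ne0$. By (R3), it suffices to prove that $wP(|w|^2)$ is removable on $D_\rho$. By (R1) again, it suffices to prove this for each field $Y_\eta$ of Lemma \ref{cancel} with $\eta$ small.

The field $Y_\eta$ satisfies the hypothesis of Lemma \ref{nf} with $m+1$ in place of $m$. So it is a $C^r$ limit of fields $Y$ which, near $0$, are smoothly conjugate to elements of $\mathcal N_{m+1}$. By the induction hypothesis and (R2), each such $Y$ is removable on a compact neighbourhood of $0$. Moreover, $0$ is asymptotically stable for $Y$ in one direction of time.

The origin is a non-degenerate zero of $Y_\eta$, and it is the only zero in $D_\rho$. The same holds for every $C^1$-close field vanishing at $0$. Thus Lemma \ref{glue} applies to $Y$, with $\Sigma$ an open neighbourhood of $D_\rho$, once $Y$ is close enough to $Y_\eta$. Hence $Y$ is removable on $D_\rho$, and by (R1) so is $Y_\eta$.
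\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}
\begin{proof}
Let $L=DX(0)$, and let $\delta_*$ be given by Lemma \ref{CM}. Choose a cut-off function $\chi$, equal to $1$ on an open neighbourhood $W$ of $0$, such that the derivative of $\chi(x)(X(x)-Lx)$ has norm less than $\delta_*/2$ everywhere. This is possible by rescaling a fixed cut-off. Let $K\subset W$ be a closed ball about $0$ containing no other zero of $X$. This choice depends only on $X$.

Let $X'$ be sufficiently $C^1$-close to $X$, with $X'(0)=0$ and $DX'(0)=L$. Then $0$ is its only zero in $K$. Apply Lemma \ref{CM} to $Lx+\chi(x)(X'(x)-Lx)$. The part $\Sigma$ of the resulting graph which lies in $W$ is a $C^3$ centre manifold of $X'$ containing $\Lambda(X',K)$.

Now fix $\omega$, $r$ and $T$, and take $X_j\to X$ from Lemma \ref{nf} with $m=1$. Fix a large $j$, and let $c$ be the cubic coefficient of $Z_j$. If $X'$ is $C^1$-close to $X_j$ and coincides with it near $0$, then $\Sigma$ and $\{y=0\}$ are both local centre manifolds of $X'$. They have the same $3$-jet, so $y=o(|z|^3)$ on $\Sigma$. By \eqref{local},
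$$\frac d{dt}|z|^2=2\re c\,|z|^4+o(|z|^4)\qquad\text{on }\Sigma .$$
Thus $(X',K)$ is a focus pair.

It remains to prove that $X_j$ is removable on a neighbourhood of $0$. Since $L_j(0,0)$ is hyperbolic, there is a quadratic form $q$ whose derivative along $\dot y=L_j(0,0)y$ is at least $2|y|^2$. Choose $\rho$ so small that Theorem \ref{core} applies to $Z_j$ on $D_\rho$, that \eqref{local} holds near $V=D_\rho\times\{|y|\le\rho\}$, and that
\begin{equation}\label{lyap}
\frac d{dt}q(y)\ge|y|^2\qquad\text{on }V .
\end{equation}
Add to the $z$-equation a perturbation $g(\theta,z)$ given by Theorem \ref{core}, cut off outside $V$. This does not affect \eqref{lyap}. Integrating \eqref{lyap} against an invariant probability measure in $\T^d\times V$ shows that the measure is carried by $\{y=0\}$. There the system is $\dot z=Z_j(z)+g(\theta,z)$, which is of type $T$ on $D_\rho$.

Hence $X_j$ is removable on $V$. By Lemma \ref{glue} it is removable on $K$, and by (R1) so is $X$.
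\end{proof}

\section{Multiple Hopf points and forced maps}\label{ext}
For dissipative equilibria, the restriction to one pair of imaginary eigenvalues can be dropped.

\begin{theorem}
Let $X$ be smooth near a closed ball $K$ centred at $0$. Assume that $X(0)=0$, that $\langle X(x),x\rangle<0$ on $K\setminus\{0\}$, and that $DX(0)$ has a non-zero purely imaginary eigenvalue. Then the conclusion of Theorem \ref{main} holds on $K$.
\end{theorem}

\begin{proof}
Let $L=DX(0)$, so that $L+L^\top\le0$. Let $Lv=i\nu v$ with $v\neq0$ and $\nu\ne0$. Then $\bar v^\top(L+L^\top)v=0$, and hence $L^\top v=-i\nu v$. The plane spanned by $\re v$ and $\im v$ is thus invariant under $L$ and $L^\top$, and so is its orthogonal complement. Let $\Pi$ be the orthogonal projection onto this complement.

For $\varepsilon>0$, the field $X_\varepsilon(x)=X(x)-\varepsilon\Pi x$ has a Hopf point at $0$. By Theorem \ref{main}, it is removable on a neighbourhood $K_\varepsilon$ of $0$. Since $|x|$ decreases strictly along its non-zero orbits, $\Lambda(X_\varepsilon,K)=\{0\}$. By Lemma \ref{limit}, for sufficiently small perturbations all ergodic measures in $\T^d\times K$ are supported in $\T^d\times K_\varepsilon$. So $X_\varepsilon$ is removable on $K$. Let $\varepsilon\to0$ and apply (R1).
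\end{proof}

For maps, one forcing frequency is enough. The next theorem therefore covers the central invariant circle in the forced Neimark--Sacker bifurcation.

\begin{theorem}
Let $f(z)=e^{i\nu}z(1+c|z|^2)+O(|z|^4)$ be smooth, with $\nu\in\R$ and $\re c\neq0$. Let $\alpha\in\R^\ell$, $\ell\ge1$, be such that $(\alpha,2\pi)$ is rationally independent. There is $\rho>0$ such that, for all $r\ge1$ and $\delta>0$, some smooth $g$ with $\|g\|_{C^r}<\delta$ leaves the map
$$(\theta,z)\mapsto(\theta+\alpha,\ f(z)+g(\theta,z))$$
without any measurable invariant graph in $\T^\ell\times D_\rho$.
\end{theorem}

\begin{proof}
Choose $\rho$ such that $(|f(z)|^2-|z|^2)/\re c\ge|z|^4$ on $D_\rho$. We may assume that $r\ge4$. Multiplying $f$ by a unimodular constant close to $1$, we may also assume that $\nu/2\pi$ is irrational. By the Poincar\'e normal form, in a suitable local coordinate $f$ agrees to order $r$ with the time-one map $f_Z$ of some $Z\in\mathcal N_1$.

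Cut off the difference in a small disc. This gives a map $\hat f$ which is arbitrarily $C^r$-close to $f$ and equals $f_Z$ near $0$. The change is $O(|z|^5)$, uniformly in the radius of the disc. If that radius is small, $|\hat f(z)|-|z|$ has the sign of $\re c$ on $D_\rho\setminus\{0\}$. Considering a point of maximal modulus, we see that $\{0\}$ is the only non-empty compact set $M\subset D_\rho$ with $\hat f(M)=M$.

Apply Theorem \ref{core} to $Z$ on a small disc $D_{\rho'}$, with $T=\mathrm A$ and $\omega=(\alpha,2\pi)$. We obtain $g_j\to0$ in $C^r$. The return maps $f_j(\theta,\cdot)$ of $Z+g_j$ to the section $\theta_{\ell+1}=0$ converge to $f_Z$ in $C^r$ near $0$. Gluing with a fixed cut-off, we get forced maps $F_j\to\hat f$ in $C^r$ which equal $f_j$ on a fixed neighbourhood of $0$.

Suppose that infinitely many $F_j$ have a measurable invariant graph in $\T^\ell\times D_\rho$. Project the supports of the graph measures to $D_\rho$. Any Hausdorff limit $M$ of these projections satisfies $\hat f(M)=M$, so $M=\{0\}$. For large $j$, the graph is therefore invariant under the return map. Transporting it by the flow gives a measurable invariant graph of $Z+g_j$ in $\T^{\ell+1}\times D_{\rho'}$, a contradiction.
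\end{proof}

\appendix
\section{Appendix}
The first lemma is the Kupka--Smale theorem \cite[Chapter 3]{PM}, applied after extending the field to a sphere. The second is the global centre manifold theorem \cite{Va}.

\begin{lemma}\label{KS}
A smooth vector field defined near a compact subset of $\R^n$ is, on a neighbourhood of that set, a $C^\infty$ limit of smooth fields all of whose periodic orbits are hyperbolic.
\end{lemma}

\begin{lemma}\label{CM}
For every real matrix $L$ there is $\delta_*>0$ with the following property. Let $f$ be smooth and compactly supported, with $f(0)=0$, $Df(0)=0$ and $\sup\|Df\|<\delta_*$. Then $\dot x=Lx+f(x)$ has an invariant $C^3$ graph over the centre subspace of $L$, tangent to it at $0$, which contains every bounded complete orbit. Any two local $C^3$ centre manifolds have the same $3$-jet at $0$.
\end{lemma}

Let $\phi^t$ be a flow on a compact metric space. A non-empty compact invariant set $M$ is \emph{internally chain transitive} if, for all $p,q\in M$ and $\epsilon,\tau>0$, there are points $p=x_0,x_1,\dots,x_N=q$ in $M$, $N\ge1$, and times $t_l\ge\tau$ such that $\operatorname{dist}(\phi^{t_l}(x_l),x_{l+1})<\epsilon$. An attractor is an asymptotically stable compact invariant set, and a repeller is an attractor of the reversed flow. The next lemma is due to Conley; see \cite{Co} and \cite[Section 5]{Be}.

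\begin{lemma}\label{conley}
An internally chain transitive set which meets the basin of an attractor or a repeller is contained in that attractor or repeller.
\end{lemma}

The last lemma is also standard. We include a proof for the form used above.

\begin{lemma}\label{limit}
Let $X$ be smooth near a compact set $K$, and let $F_j$ be smooth with $F_j\to X$ uniformly on $\T^d\times K$. Let $M_j\subset K$ be the projection of the support of an ergodic probability measure of $\dot\theta=\omega$, $\dot x=F_j(\theta,x)$. Then every Hausdorff limit $M$ of the sets $M_j$ is an internally chain transitive subset of $\Lambda(X,K)$. In particular, this applies to periodic orbits of autonomous fields $F_j$.
\end{lemma}

\begin{proof}
Fix $\tau>0$. By Gronwall's inequality, the $x$-components of orbits in the $j$-th support stay within $o(1)$ of the corresponding $X$-orbits for $|t|\le2\tau$, uniformly as $j\to\infty$. Hence $M$ is $X$-invariant.

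By ergodicity, some orbit in the $j$-th support visits each of its non-empty relatively open subsets at arbitrarily large times. Given $p,q\in M$, we can thus find an orbit segment of duration at least $\tau$ whose projection starts within $o(1)$ of $p$ and ends within $o(1)$ of $q$. Cut it into pieces of duration between $\tau$ and $2\tau$. Replace the end points by $p$ and $q$, and the other cut points by nearest points of $M$. For large $j$ this is the required chain.
\end{proof}

\end{document}
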